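\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[textheight=8.75in, textwidth=6.85in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\Fpb}{\overline{\F}_p}
\newcommand{\Fpp}{\F_{p^2}}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Modular forms for chromatic homotopy: the full divided beta family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each prime $p\ge5$, Behrens attached a modular form modulo $p^k$ to every generator $\beta_{i/j,k}$ of the $2$-line of the Adams--Novikov spectral sequence. Larson found such forms for $p=5$ and $k=1$, and Ono determined, for all $p\ge5$ and $k=1$, when a power of $\Delta$ will serve. We give a closed formula for all of these forms, at every prime $p\ge5$ and for every order $p^k$. Each is a power of $\Delta$ plus one correction term built from the divisor function $\sigma_{p-2}$. We also list all solutions of Behrens' congruences, and we show that it suffices to test them at a single prime level $\ell$ if and only if $\ell$ is a quadratic nonresidue modulo $p$. The proofs rest on the first-order expansion of $\Delta(q^\ell)/\Delta(q)$ at the supersingular points of $X_0(\ell)$.
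\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Fix a prime $p\ge5$. Miller, Ravenel and Wilson \cite{MRW} showed that the $2$-line of the Adams--Novikov spectral sequence
\[
\operatorname{Ext}^{*,*}_{BP_*BP}(BP_*,BP_*)\ \Longrightarrow\ (\pi_*^S)_{(p)}
\]
is a direct sum of cyclic groups, generated by the divided beta elements $\beta_{i/j,k}$ of order $p^k$. Behrens \cite{Behrens} translated this family into arithmetic. To $\beta_{i/j,k}$ he attached a level one modular form $f$ of weight $i(p^2-1)$, subject to four conditions (C1)--(C4) which we recall in Section~\ref{sec:behrens}. The main one, (C4), says that for each prime $\ell\ne p$ the series $f(q^\ell)-f(q)$ is congruent modulo $p^k$ to a form on $\Gamma_0(\ell)$ whose weight is smaller by $j(p-1)$.

Behrens' proof does not exhibit the forms. Behrens and Laures \cite{BL} found several of them by computer at $p=5$, and all but one of their examples are powers of
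\[
\Delta(q)=q\prod_{s\ge1}(1-q^s)^{24}.
\]
Larson \cite{Larson} then treated all elements of order $5$ at $p=5$, and conjectured which elements of order $p$ are represented by powers of $\Delta$ in general. Ono \cite{Ono} proved this conjecture: for $k=1$, the form $\Delta^{i(p^2-1)/12}$ satisfies (C1)--(C4) exactly when $j\le p^{\nu_p(i)}$, where $\nu_p$ is the $p$-adic valuation. His theorem supplies no form for larger $j$, and it does not address $k>1$. Larson \cite[\S1]{Larson} also left open how far the forms are from being unique. What remains is the following.

\medskip
\noindent
\textbf{Problem.}
\emph{For every prime $p\ge5$, write down the form attached to every $\beta_{i/j,k}$, and find all solutions of Behrens' congruences.}

\medskip

We solve both parts. Throughout, we write $i=rp^n$ with $p\nmid r$, and we set
\begin{equation}\label{eq:notation}
m:=\frac{p^2-1}{12},\qquad t:=im,\qquad N:=n-k+1,\qquad \chi:=(-1)^{(p-1)/2}.
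\end{equation}
Put $a_0:=1$ and $a_s:=p^s+p^{s-1}-1$ for $s\ge1$. We call a triple $(i,j,k)$ of positive integers \emph{allowed} if
\[
N\ge0,\qquad p^{k-1}\mid j,\qquad j\le a_N.
\]
By \cite[Thm.~2.6]{MRW}, the generators $\beta_{i/j,k}$ are indexed by the allowed triples for which $(i,j,k+1)$ is not allowed, with the further restriction $j\le p^n$ when $r=1$.

Let $M_w$ be the module of level one modular forms of weight $w$ with coefficients in $\Zp$, and let $d(w)$ be its rank. For $S\in\Zp[[q]]$ there is a unique $g\in M_w$ with $S-g=O(q^{d(w)})$, and we write $[S]_w:=S-g$. With $\sigma_a(s):=\sum_{d\mid s}d^a$, define for $N\ge2$
\begin{equation}\label{eq:SN}
S_N(q):=\sum_{\substack{s\ge1\\ p^{N-1}\nmid s}}\sigma_{p-2}(s)q^s\ +\sum_{\substack{s\ge1\\ p^{N-2}\nmid s}}\sigma_{p-2}(s)q^s .
\end{equation}
The second sum is empty when $N=2$.

\begin{theorem}\label{thm:main}
Let $p\ge5$ be prime and let $(i,j,k)$ be allowed.
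\begin{enumerate}
\item[(i)] There is a form $f_{i/j,k}\in M_{12t}$ which satisfies \textup{(C1)--(C4)} and has the expansion
\begin{equation}\label{eq:main}
f_{i/j,k}\ \equiv\ \Delta^t-2\chi\, r\,p^{k-1}\,\Delta^{\,t-mp^{N-1}}\,[S_N]_{(p-1)(a_N+1-j)}\pmod{p^k}.
\end{equation}
The second term is to be omitted when $N\le1$.
\item[(ii)] The pure power $\Delta^t$ satisfies \textup{(C1)--(C4)} if and only if $j\le p^N$. If $j>p^N$, then it fails \textup{(C4)} at every prime $\ell\ne p$.
\item[(iii)] If $(i,j,k)$ indexes a generator $\beta_{i/j,k}$ of \cite{MRW}, then Behrens' correspondence sends this generator to $\chi^rf_{i/j,k}$ modulo $p^k$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $k=1$ of (ii) contains the main theorem of \cite{Ono}, where the failure of (C4) is shown at $\ell=2$. The case $p=5$, $k=1$ of (i) gives the correction terms of \cite[Thm.~1.3]{Larson}. By (iii) and \cite[Thm.~4.2]{BL}, Laures' $f$-invariant of $\beta_{i/j,k}$ is $\chi^rp^{-k}E_{p-1}^{-j}f_{i/j,k}$, where $E_w$ is the Eisenstein series of weight $w$ with constant term $1$. So \eqref{eq:main} also evaluates that invariant on the whole $2$-line for $p\ge5$. For earlier computations of it on the elements $\beta_i$, see Hornbostel and Naumann \cite{HN}.
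\end{remark}

Our second theorem says that these forms account for all solutions. Given a weight $w=e(p-1)$ with $e\in\Z_{\ge0}$, put $j_i:=i(p+1)-e$, and let $I(w)$ be the set of $i\ge1$ for which $(i,j_i,1)$ is allowed. This set is finite, since $a_n\le2i$. For $i\in I(w)$, let $k_i$ be the largest integer for which $(i,j_i,k_i)$ is allowed.

\begin{theorem}[All solutions, and sharp rigidity]\label{thm:class}
Let $p\ge5$ and $\ell\ne p$ be primes. Let $k\ge1$, let $e\ge0$ and $j\ge1$ be multiples of $p^{k-1}$, and put $w=e(p-1)$.
\begin{enumerate}
\item[(i)] If $\ell$ is a quadratic nonresidue modulo $p$, then the following are equivalent for $f\in M_{w+j(p-1)}$.
\begin{enumerate}
\item[(a)] The series $f(q^\ell)-f(q)$ is congruent modulo $p^k$ to a form of weight $w$ on $\Gamma_0(\ell)$.
\item[(b)] Statement \textup{(a)} holds with $\ell$ replaced by any prime other than $p$.
\item[(c)] There are $g\in M_w$ and $c_i\in\Z/p^k$, with $p^{k_i}c_i=0$, such that
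\[
f(q)\ \equiv\ g(q)+\sum_{i\in I(w),\ j_i\le j}c_i\,f_{i/j_i,k_i}(q)\pmod{p^k}.
\]
\end{enumerate}
The $c_i$ are determined by $f$, and every choice of $g$ and $c_i$ as in \textup{(c)} occurs.
\item[(ii)] If $\ell$ is a quadratic residue modulo $p$, then \textup{(a)} does not imply \textup{(b)}, already for $j=k=1$ and $e=(p-1)/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The divisibility assumptions on $e$ and $j$ are those of Behrens \cite[Thm.~11.3]{Behrens}. His rigidity theorem \cite[Thm.~1.5]{Behrens} passes from (a) to (b) when $\ell$ is a topological generator of $\Z_p^\times$, and the abstract structure of the group of solutions of (b) follows from \cite{Behrens,MRW}. What Theorem~\ref{thm:class} adds is the explicit generators and the exact condition on $\ell$. Its proof uses no topology. Indeed, the results of \cite{MRW} enter our proofs only in Theorem~\ref{thm:main}(iii).
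\end{remark}

The key step in \cite{Ono} is that $R_\ell^m-1$ vanishes at the supersingular points of $X_0(\ell)$, where $R_\ell:=\Delta(q^\ell)/\Delta(q)$. To get beyond $j=p^n$, we need the leading term of this function at those points. It is given by an Eisenstein series.

\begin{theorem}[Supersingular expansion]\label{thm:ss}
Let $p\ge5$ and $\ell\ne p$ be primes. Then the reduction modulo $p$ of
\[
\chi\,\Delta^m\bigl(R_\ell^m-1\bigr)^p+2\sum_{s\ge1}\sigma_{p-2}(s)\bigl(q^{\ell s}-q^s\bigr)
\]
is the expansion of a rational function on $X_0(\ell)_{\F_p}$ with no poles outside the cusps.
\end{theorem}

\subsection*{Overview of the proofs}
Let $\phi=\sum\sigma_{p-2}(s)q^s$. Serre \cite[\S1]{Serre} observed that $\psi=\phi-\phi^p$ is a modular form modulo $p$ of weight $p^2-1$. A congruence of Baker \cite{Baker} shows that $2\psi$ and $\chi\Delta^m$ agree on the supersingular locus. The effect of $q\mapsto q^\ell$ is multiplicative on $\Delta^m$, whereas on $2\psi$ it adds $T-T^p$ for an Eisenstein series $T$. Theorem~\ref{thm:ss} compares the two effects, and a telescoping sum of $p$-power powers of $\psi$ then cancels the obstruction found by Ono.

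The recursion which organizes this cancellation is modeled on the definition of the elements $x_n$ in \cite{MRW}. Those are expressions in $v_1,v_2,v_3$, and any one of them can in principle be evaluated on the formal group of the Weierstrass curve. We get a closed formula because $\Delta^m$ and $\psi$ take over the two roles of $v_2$, and no analogue of $v_3$ is needed. The proof of Theorem~\ref{thm:class} is an arithmetic version of the Bockstein argument of \cite{MRW}. Its use of strong approximation follows Behrens and Lawson \cite{BLaw}.

Section~\ref{sec:behrens} sets up the congruences, and Section~\ref{sec:ss} contains the supersingular calculations. Section~\ref{sec:correct} constructs the corrected forms, Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and \ref{thm:class}, and Section~\ref{sec:examples} gives examples for $p=5$ and $7$.

\section{Behrens' conditions and modular forms modulo $p^k$}\label{sec:behrens}

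Here we state the four conditions and turn the last of them into membership in an ideal.

\subsection{Behrens' conditions}
Let $(i,j,k)$ be allowed and put $w=12t-j(p-1)$. Write $M_w(\ell)$ for the holomorphic forms of weight $w$ on $\Gamma_0(\ell)$ with expansion in $\Zp[[q]]$. Using $\Zp$ in place of $\Z$ makes no difference modulo $p^k$. The conditions of \cite[Thm.~1.3]{Behrens} on $f\in M_{12t}$ are as follows.
\begin{description}[leftmargin=2.1em]
\item[(C1)] $f(q)\not\equiv0\pmod p$.
\item[(C2)] Either $\ord_qf>w/12$ or $\ord_qf=(w-2)/12$.
\item[(C3)] $f(q)$ is not congruent modulo $p^k$ to a level one form of weight less than $12t$.
\item[(C4)] For each prime $\ell\ne p$, there is $g_\ell\in M_w(\ell)$ with $f(q^\ell)-f(q)\equiv g_\ell(q)\pmod{p^k}$.
\end{description}
By the dimension formula for $M_w$, condition (C2) says exactly that $f=O(q^{d(w)})$.

\subsection{The Hasse invariant}
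Fix a prime $\ell\ne p$. We work in the graded rings
\[
\mathcal R^1:=\Bigl(\bigoplus_wM_w\Bigr)[\Delta^{-1}]\ \subset\ \mathcal R:=\Bigl(\bigoplus_wM_w(\ell)\Bigr)[\Delta^{-1}],
\]
and all of their elements that we consider are homogeneous. Since $\Delta(q)^\ell/\Delta(q^\ell)\in M_{12(\ell-1)}(\ell)$, the substitution $q\mapsto q^\ell$ defines a graded ring homomorphism $V\colon\mathcal R^1\to\mathcal R$. Put $Lf:=Vf-f$. We use $V$ and $L$ for the same operations on $q$-series. Set
\[
E:=E_{p-1},\qquad Z:=\chi\Delta^m,\qquad \phi:=\sum_{s\ge1}\sigma_{p-2}(s)q^s .
\]
By the von Staudt--Clausen theorem, $E=1+c\phi$ for a rational number $c\equiv-2p\pmod{p^2}$. Hence $\wt T:=2L\phi=(2/c)LE$ belongs to $M_{p-1}(\ell)$, and
\begin{equation}\label{eq:VE}
VE\equiv E-p\wt T\pmod{p^2}.
\end{equation}
If $p^{k-1}\mid j$, then $E^j(q)\equiv1$ and $VE^j\equiv E^j$ modulo $p^k$. In that case $L$ maps the ideal $(p^k,E^j)$ of $\mathcal R^1$ into the ideal $(p^k,E^j)$ of $\mathcal R$.

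The reduction $A$ of $E$ is the Hasse invariant. We use the following standard facts, at level $1$ and at level $\ell$; see \cite[Ch.~1--2]{Katz}, \cite[Ch.~12]{KM}, and \cite[\S5]{Ono}. A form is divisible by $p$ if and only if its $q$-expansion is. Every holomorphic geometric form over $\F_p$ lifts to a holomorphic form over $\Zp$. The form $A$ is nonzero at the cusps, and its zeros on a fine modular curve are simple and are the supersingular points. Thus a form modulo $p$ is divisible by $A$ if and only if it vanishes at all supersingular points, and division by $A$ preserves holomorphy.

\begin{lemma}\label{lem:ideal}
The following hold in both $\mathcal R^1$ and $\mathcal R$.
\begin{enumerate}
\item[(a)] If $pg\in(p^{k+1},E^j)$, then $g\in(p^k,E^j)$.
\item[(b)] If $g\in(p^k,E^j)$ is holomorphic, then $g\equiv E^jh\pmod{p^k}$ for a holomorphic form $h$.
\end{enumerate}
In particular, if $p^{k-1}\mid j$ and $f\in M_{w+j(p-1)}$, then $Lf$ is congruent modulo $p^k$ to the expansion of an element of $M_w(\ell)$ if and only if $Lf\in(p^k,E^j)$.
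\end{lemma}

\begin{proof}
If $pg=p^{k+1}\alpha+E^j\beta$, then the expansion of $\beta$ is divisible by $p$, and we may cancel $p$. This proves (a). In (b), the facts above give $g=E^jh_0+pg_1$ with $h_0$ and $g_1$ holomorphic. By (a) we have $g_1\in(p^{k-1},E^j)$, and we conclude by induction on $k$. The last assertion follows from (b) and $E^j(q)\equiv1\pmod{p^k}$.
\end{proof}

\subsection{The filtration and the theta operator}
For $e\in\Z$, let $W_e\subset\F_p((q))$ be the space of reduced expansions of the elements of $\mathcal R$ of weight $e(p-1)$. Define $W_e^1$ in the same way from $\mathcal R^1$, and put $W^1:=\bigcup_eW_e^1$. Since $A(q)=1$, we have
\[
W_{e-1}\subset W_e,\qquad W_eW_{e'}\subset W_{e+e'},\qquad VW_e^1\subset W_e .
\]
A form of weight $e(p-1)$ has reduced expansion in $W_{e-a}$ if and only if it lies in $(p,E^a)$. Divisibility by $A$ is tested at supersingular points, so $W^1\cap W_e=W_e^1$. The \emph{degree} of a nonzero $h\in\bigcup_eW_e$ is the least $e$ with $h\in W_e$.

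Let $\theta=q\,d/dq$, let $P\in\F_p[[q]]$ be the reduction of $E_2=1-24\sum\sigma_1(s)q^s$, and let $B$ be the reduction of the form $E_{p+1}$. The expansion of $B$ is $P$; see \cite{SwD}. Baker's theorem \cite{Baker} states that
\begin{equation}\label{eq:baker}
B^{p-1}\equiv-Z\pmod A .
\end{equation}
In particular, $B$ is a unit modulo $A$.

\begin{lemma}\label{lem:theta}
If $f\in\mathcal R/p$ has weight $w$, then $12\theta f$ is the expansion of a form of weight $w+p+1$ which is congruent to $wBf$ modulo $A$. This form is holomorphic, or of level one, if $f$ is.
\end{lemma}

\begin{proof}
The Serre derivative $\partial f=12\theta f-wE_2f$ is a form of weight $w+2$. Take $A\,\partial f+wBf$.
\end{proof}

\section{Supersingular expansion of the isogeny ratio}\label{sec:ss}

All of the calculations in this section concern four series in $\F_p((q))$. With bars denoting reduced $q$-expansions, they are
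\[
z:=\overline Z,\qquad u:=\frac{Vz}{z}-1,\qquad T:=2L\overline\phi,\qquad y:=2\psi,
\]
where
\[
\psi:=\overline\phi-\overline\phi^{\,p}=\sum_{p\nmid s}\sigma_{p-2}(s)q^s .
\]
The last equality holds because $\sigma_{p-2}(ps)\equiv\sigma_{p-2}(s)\pmod p$. Note that $z^s$ has degree $s(p+1)$ for every $s\in\Z$, that $1+u$ is a unit of $W_0$, and that
\begin{equation}\label{eq:Ly}
T\in W_1,\qquad Ly=T-T^p .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ss}}
The theorem is part (c) of the next proposition. Part (b) is Ono's containment theorem \cite[Thm.~1.2]{Ono}, which we recover along the way.

\begin{proposition}\label{prop:key}
The following are true.
\begin{enumerate}
\item[(a)] The series $y$ is the reduction of a form $Y\in M_{p^2-1}$, and $y-z\in W_p$.
\item[(b)] We have $u\in W_{-1}$.
\item[(c)] We have $zu^p+T\in W_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $p\nmid s$ we have $s^{p-2}\sigma_1(s)\equiv\sigma_{p-2}(s)\pmod p$. Therefore $12y=-\theta^{p-2}P$, and Lemma~\ref{lem:theta} produces $Y$, of weight $(p+1)+(p-2)(p+1)=p^2-1$. Applying $\theta$ once more gives
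\begin{equation}\label{eq:thetay}
12\theta y=-\theta^{p-1}P=P^p-P .
\end{equation}
In weight $p^2+p$, the right side is the expansion of $B^p-A^{p+1}B$. So Lemma~\ref{lem:theta} gives $-BY\equiv B^p\pmod A$. By \eqref{eq:baker} we get $Y\equiv Z\pmod A$, which means that $y-z\in W_p$.

(b) By (a) and \eqref{eq:Ly}, we have $zu=Lz=Ly-L(y-z)\in W_p$. Now divide by $z$.

(c) Let $G$ be the reduction of $\ell E_2(q^\ell)-E_2(q)\in M_2(\ell)$. Since $\theta V=\ell V\theta$, equations \eqref{eq:Ly} and \eqref{eq:thetay} give
\[
12\theta T=12\theta Ly=G^p-G .
\]
In weight $2p$, the right side is the expansion of $G^p-A^2G$. Hence Lemma~\ref{lem:theta} gives
\begin{equation}\label{eq:BT}
-B\wt T\equiv G^p\pmod A .
\end{equation}
By (b), $u$ is the expansion of a form $U\in\mathcal R/p$ of weight $1-p$. From $\theta\Delta=E_2\Delta$ and $12m\equiv-1\pmod p$ we obtain $12\theta u=-(1+u)G$. In weight $2$, this is the expansion of $-(1+AU)G$. Hence
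\begin{equation}\label{eq:BU}
BU\equiv-G\pmod A .
\end{equation}
Raise \eqref{eq:BU} to the $p$-th power and compare with \eqref{eq:BT}. We find that $\wt T\equiv B^{p-1}U^p\equiv-ZU^p\pmod A$ in weight $p-1$, as required.
\end{proof}

\subsection{Leading terms which cannot be cancelled}
We say that $h\in W_d$ is \emph{essential of degree $d$} if $h\notin LW_d^1+W_{d-1}$. This property is unchanged if we multiply $h$ by a nonzero scalar or add an element of $W_{d-1}$.

\begin{lemma}\label{lem:essential}
For every $s\in\Z$, the series $z^sT$ is essential of degree $s(p+1)+1$, and $z^su$ is essential of degree $s(p+1)-1$.
\end{lemma}

\begin{proof}
For $g\in W_d^1$, Proposition~\ref{prop:key}(b) gives
\begin{equation}\label{eq:zlinear}
L(z^sg)-z^sLg=z^s\bigl((1+u)^s-1\bigr)Vg\ \in\ W_{d+s(p+1)-1}.
\end{equation}
Since $Z$ is a unit, it is therefore enough to treat $s=0$.

Suppose that $T-Lg\in W_0$ with $g\in W_1^1$. After subtracting from $g$ a polynomial in $\overline{E_4^3/\Delta}\in W_0^1$, we may assume that $g=O(q)$. Then $T-Lg$ is the expansion of a holomorphic form of weight $p-1$ which is divisible by $A$. It is thus a constant, and its constant term is $0$. So $2\overline\phi-g$ is fixed by $q\mapsto q^\ell$ and is $O(q)$, which forces $g=2\overline\phi$. But then $y=g-g^p\in W_p$, whereas $y$ has degree $p+1$ by Proposition~\ref{prop:key}(a). Hence $T$ is essential.

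Now suppose that $u-Lg\in W_{-2}$ with $g\in W_{-1}^1$. Then $zu^p-zL(g^p)\in W_{1-p}\subset W_0$. By \eqref{eq:zlinear} and Proposition~\ref{prop:key}(c), we get $T+L(zg^p)\in W_0$. Since $zg^p\in W_1^1$, this contradicts the previous paragraph.
\end{proof}

\subsection{Invariant forms on the supersingular locus}
The next lemma is where the quadratic character of $\ell$ enters.

\begin{lemma}\label{lem:invariants}
Suppose that $\ell$ is a quadratic nonresidue modulo $p$. If $h\in W^1$ has degree $d$ and $Lh\in W_{d-1}$, then $d=i(p+1)$ for an integer $i$, and $h-cz^i\in W_{d-1}$ for some $c\in\F_p^\times$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal R^1/p$ be the form of weight $w=d(p-1)$ with expansion $h$. If $\varphi\colon C\to C'$ is an $\ell$-isogeny of elliptic curves and $\omega'$ is a nonzero invariant differential on $C'$, then
\[
(Vf)(C,\ker\varphi,\varphi^*\omega')=\ell^{-w}f(C',\omega'),
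\]
as one checks on the Tate curve \cite[\S6]{Behrens}. Here $\ell^w=1$ in $\F_p$. Since $Lf$ vanishes at supersingular points, we have
\begin{equation}\label{eq:isog}
f(C,\varphi^*\omega')=f(C',\omega')
\end{equation}
for all $\ell$-isogenies of supersingular curves over $\Fpb$, and so for all isogenies of $\ell$-power degree between them. Any two supersingular curves are joined by such an isogeny (see \cite[Ch.~28 and 42]{Voight}). Thus a solution of \eqref{eq:isog} is determined on the supersingular locus by one value. As $A\nmid f$, it follows that $f$ vanishes at no supersingular point.

Fix a supersingular curve $C$. Then $\OO=\End(C)$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$. Its action on differentials is a surjection $\OO\to\Fpp$ which carries the reduced norm to the field norm. Let $\gamma\in\Fpp$ satisfy $\gamma^{p+1}=\ell$. We claim that $\gamma$ is the image of an endomorphism of $\ell$-power degree.

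To see this, choose $\beta\in\OO\otimes\Q$ of reduced norm $\ell$. For each prime $v\ne\ell$ choose $\gamma_v\in(\OO\otimes\Z_v)^\times$ of reduced norm $\ell$, in such a way that $\gamma_p$ lifts $\gamma$ and $\gamma_v=\beta$ for almost all $v$. The algebra is split at $\ell$. So by strong approximation \cite[Ch.~28]{Voight}, its elements of norm one are dense in the group of finite adelic elements of norm one away from $\ell$. Approximating $(\gamma_v\beta^{-1})_v$ and multiplying by $\beta$, we obtain an element of $\OO[1/\ell]$ of norm $\ell$ with image $\gamma$. Multiplying it by a large power of $\ell^{p-1}$ proves the claim.

Now \eqref{eq:isog} gives $\gamma^w=1$ for all $p+1$ choices of $\gamma$. Taking ratios shows that $(p+1)\mid w$. Also $(p-1)\mid w$, so $w$ is a multiple of $(p^2-1)/2$. It is an even multiple, because $\gamma^{(p^2-1)/2}=\ell^{(p-1)/2}=-1$. Thus $w=i(p^2-1)$. By Proposition~\ref{prop:key}(b), the form $Z^i$ also satisfies \eqref{eq:isog}. Hence $f/Z^i$ takes a single value $c\ne0$ on the supersingular locus. This locus and both forms are defined over $\F_p$, so $c\in\F_p$.
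\end{proof}

\section{Correcting the powers of $\Delta$}\label{sec:correct}

In this section $\ell\ne p$ is again an arbitrary prime. Define forms $X_N\in M_{p^N(p^2-1)}$, which do not depend on $\ell$, by $X_0:=Z$, $X_1:=Z^p$, and
\[
X_N:=X_{N-1}^p-\epsilon_N\,E^{(p+1)(p^{N-1}-1)}\,Z^{p^N-p^{N-1}}\,Y\qquad(N\ge2),
\]
where $\epsilon_2:=1$ and $\epsilon_N:=2$ for $N\ge3$. The exponent of $E$ exceeds $(p+1)p^{N-2}=a_{N-1}+1$. So for all $N\ge1$,
\begin{equation}\label{eq:Xcong}
X_N\equiv X_{N-1}^p\pmod{E^{a_{N-1}+2}},\qquad X_N\equiv Z^{p^N}\pmod E .
\end{equation}
For $N\ge2$, induction on $N$ gives
\begin{equation}\label{eq:Xclosed}
\overline X_N=z^{p^N}-z^{p^N-p^{N-1}}y_N,\qquad y_N:=y^{p^{N-2}}+2\sum_{a=0}^{N-3}y^{p^a}=2\overline S_N .
\end{equation}
The last equality follows from $\psi^{p^a}=\sum_{\nu_p(s)=a}\sigma_{p-2}(s)q^s$.

\subsection{The calculation modulo $p$}
Put
\[
\lambda_0:=u,\qquad\lambda_1:=-z^{-1}T,\qquad\lambda_N:=-2z^{-p^{N-1}}T\quad(N\ge2).
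\]
By Lemma~\ref{lem:essential}, $z^i\lambda_N$ is essential of degree $i(p+1)-a_N$ for every $i$. Choose $\Lambda_N\in\mathcal R$ of weight $-a_N(p-1)$ with reduced expansion $\lambda_N$.

\begin{proposition}\label{prop:modp}
For every $N\ge0$, we have
\[
LX_N\equiv E^{a_N}Z^{p^N}\Lambda_N\pmod{(p,E^{a_N+1})}.
\]
\end{proposition}

\begin{proof}
We must show that $L\overline X_N-z^{p^N}\lambda_N\in W_{(p+1)p^N-a_N-1}$. For $N=0$ this difference is zero. For $N=1$ it equals $z^{p-1}(zu^p+T)$, which lies in $W_{p^2-1}$ by Proposition~\ref{prop:key}(c).

Let $N\ge2$, and put $Q:=p^{N-2}$ and $\eta:=(1+u^{pQ})^{p-1}-1$. By \eqref{eq:Xclosed},
\begin{equation}\label{eq:LX}
z^{p^{N-1}-p^N}L\overline X_N=(zu^p)^{pQ}-Ly_N-\eta\,Vy_N .
\end{equation}
By \eqref{eq:Ly}, the middle term telescopes:
\[
Ly_N=(T^Q-T^{pQ})+2(T-T^Q)=2T-T^Q-T^{pQ}.
\]
Next, each of $Ly_N$, $y^Q-z^Q$, and $y^{p^a}$ with $a\le N-3$ lies in $W_{pQ}$. Hence $Vy_N-z^Q\in W_{pQ}$. Also $\eta\in W_{-pQ}$ and $\eta+u^{pQ}\in W_{-2pQ}$. It follows that
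\[
\eta\,Vy_N+(zu^p)^Q=\eta\,(Vy_N-z^Q)+(\eta+u^{pQ})z^Q\ \in\ W_0 .
\]
So, modulo $W_0$, the right side of \eqref{eq:LX} is
\[
(zu^p+T)^{pQ}+(zu^p+T)^Q-2T .
\]
By Proposition~\ref{prop:key}(c), this is congruent to $-2T$ modulo $W_0$. To finish, multiply by $z^{p^N-p^{N-1}}$, whose degree is $(p+1)p^N-a_N-1$.
\end{proof}

\subsection{The calculation modulo $p^k$}
We reach higher powers of $p$ by taking powers of the $X_N$.

\begin{lemma}\label{lem:power}
Let $a,s,h\ge1$. Suppose that $X\in\mathcal R^1$ and $\Lambda\in\mathcal R$ satisfy $X\equiv Z^b\pmod E$ and $LX\equiv E^aZ^b\Lambda\pmod{(p^s,E^{a+1})}$. Then
\[
L(X^h)\equiv h\,E^aZ^{bh}\Lambda\pmod{(p^{s+\nu_p(h)},E^{a+1})}.
\]
\end{lemma}

\begin{proof}
In any commutative ring, $\alpha\equiv\beta\pmod{p^s}$ implies $\alpha^h\equiv\beta^h\pmod{p^{s+\nu_p(h)}}$. Apply this in $\mathcal R/(E^{a+1})$ to $\alpha=VX$ and $\beta=X+E^aZ^b\Lambda$. In that ring, $\beta^h=X^h+hE^aZ^{bh}\Lambda$.
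\end{proof}

For $i=rp^n$ and $1\le k\le n+1$, with $N=n-k+1$ as always, define
\[
F_{i,k}:=X_N^{\,rp^{k-1}}\in M_{12t}.
\]

\begin{proposition}\label{prop:modpk}
The following are true.
\begin{enumerate}
\item[(a)] We have $LF_{i,k}\equiv rp^{k-1}E^{a_N}Z^i\Lambda_N\pmod{(p^k,E^{a_N+1})}$.
\item[(b)] If $N\ge1$, then $LF_{i,k}\equiv rp^kE^{a_{N-1}}Z^i\Lambda_{N-1}\pmod{(p^{k+1},E^{a_{N-1}+1})}$.
\item[(c)] We have $L(Z^i)\equiv rp^{k-1}E^{p^N}Z^i\Lambda_0^{p^N}\pmod{(p^k,E^{p^N+1})}$.
\item[(d)] We have $F_{i,k}\equiv F_{i,1}\pmod{E^{a_N}}$ and $F_{i,k}\equiv Z^i\pmod E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (d) follows from \eqref{eq:Xcong}. Part (a) follows from Proposition~\ref{prop:modp} and Lemma~\ref{lem:power}, with $s=1$ and $h=rp^{k-1}$. Part (c) follows in the same way from $L(z^{p^N})=z^{p^N}u^{p^N}$.

For (b), write $a=a_{N-1}$. Lemma~\ref{lem:power} with $s=1$ and $h=p$ gives
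\[
L(X_{N-1}^p)\equiv pE^aZ^{p^N}\Lambda_{N-1}\pmod{(p^2,E^{a+1})}.
\]
Both $E^{a+2}$ and $VE^{a+2}$ lie in $(p,E)^{a+2}\subset(p^2,E^{a+1})$. So by \eqref{eq:Xcong}, the same congruence holds for $LX_N$. Now apply Lemma~\ref{lem:power} to $X_N$, with $s=2$, $\Lambda=p\Lambda_{N-1}$, and $h=rp^{k-1}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:class}}\label{sec:proof}

We first prove the formula, then classify the solutions, and finally match our forms with the beta elements.

\subsection{The closed formula}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(i)} and \textup{(ii)}]
(i) Put $w=12t-j(p-1)$. Since $w<12t$, we have $d(w)\le t$. We will construct $f_{i/j,k}\in M_{12t}$ which satisfies \eqref{eq:main}, (C2), and
\begin{equation}\label{eq:fF}
f_{i/j,k}\equiv\chi^rF_{i,k}\pmod{(p^k,E^j)}.
\end{equation}
If $N\le1$, then $\chi^rF_{i,k}=\Delta^t$, and we take this form.

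Let $N\ge2$. By \eqref{eq:Xclosed} there is $\wt S\in M_{(p^2-1)p^{N-2}}$ with $\wt S(q)\equiv S_N\pmod p$, and with $b:=p^N-p^{N-2}$ we have
\[
X_N\equiv Z^{p^N}-2E^bZ^{p^N-p^{N-1}}\wt S\pmod p .
\]
Raising both sides to the power $rp^{k-1}$ gives a congruence modulo $p^k$. Since $2b\ge a_N\ge j$, only two terms of the binomial expansion survive modulo $E^j$. Thus
\[
\chi^rF_{i,k}\equiv\Delta^t-2\chi rp^{k-1}\Delta^{t-mp^{N-1}}E^b\wt S\pmod{(p^k,E^j)}.
\]
Put $w':=(p-1)(a_N+1-j)$ and $g:=S_N-[S_N]_{w'}\in M_{w'}$. Then $w=12(t-mp^{N-1})+w'$, and the form
\[
\Delta^t-2\chi rp^{k-1}\Delta^{t-mp^{N-1}}\bigl(E^b\wt S-E^jg\bigr)\in M_{12t}
\]
satisfies \eqref{eq:main} and \eqref{eq:fF}. Since $d(w)=t-mp^{N-1}+d(w')$, its first $d(w)$ coefficients vanish modulo $p^k$. Subtracting an element of $p^kE^jM_w$ makes them vanish exactly. The result is $f_{i/j,k}$, and it satisfies (C2).

By \eqref{eq:fF} and Proposition~\ref{prop:modpk}(d), we have $f_{i/j,k}\equiv\Delta^t\pmod{(p,E)}$. So its reduction is not divisible by $A$. It is therefore nonzero, and it is not congruent even modulo $p$ to a form of lower weight \cite{SwD}. This gives (C1) and (C3). Finally, $j\le a_N$, so Proposition~\ref{prop:modpk}(a) and \eqref{eq:fF} give $Lf_{i/j,k}\in(p^k,E^j)$ for every $\ell\ne p$. By Lemma~\ref{lem:ideal}, this is (C4).

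(ii) The same reasoning shows that $\Delta^t$ satisfies (C1)--(C3). If $j\le p^N$, it satisfies (C4) by Proposition~\ref{prop:modpk}(c). Suppose that $j>p^N$ and that (C4) holds at one prime $\ell$. Then Proposition~\ref{prop:modpk}(c) and Lemma~\ref{lem:ideal}(a) give $E^{p^N}\Lambda_0^{p^N}\in(p,E^{p^N+1})$. So $\Lambda_0$ vanishes at every supersingular point, which means that $u\in W_{-2}$. This contradicts Lemma~\ref{lem:essential}.
\end{proof}

\subsection{The classification}
Write $\xi_i:=\overline F_{i,1}$, which has degree $i(p+1)$, and put
\[
D(i,\nu):=i(p+1)-a_\nu\qquad(i\ge1,\ 0\le\nu\le\nu_p(i)).
\]
By Proposition~\ref{prop:modpk}(a), the series $L\xi_i$ is essential of degree $D(i,\nu_p(i))$. The argument rests on the fact that no two obstructions have the same degree.

\begin{lemma}\label{lem:distinct}
The integers $D(i,\nu)$, together with the integers $i(p+1)+1$ for $i\equiv1\pmod p$, are pairwise distinct.
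\end{lemma}

\begin{proof}
The integers $D(i,0)$ are distinct and are congruent to $-1$ modulo $p+1$. All the others have the shape $s(p+1)+1$. For $D(i,\nu)$ with $\nu\ge1$ we have $s=i-p^{\nu-1}$. Then $\nu_p(s)=\nu-1$, so $s$ determines $\nu$ and $i$. Moreover $s\equiv0$ or $-1\pmod p$, whereas $s\equiv1\pmod p$ in the remaining family.
\end{proof}

\begin{proposition}\label{prop:eliminate}
Suppose that $\ell$ is a quadratic nonresidue modulo $p$, and let $w=e(p-1)\ge0$. Let $\delta_1,\dots,\delta_b$, with $b\ge0$, be essential of distinct degrees greater than $e$, none of which has the form $D(i,\nu_p(i))$. If $h\in W^1$ and
\[
Lh+\delta_1+\dots+\delta_b\in W_e,
\]
then $b=0$ and $h\in W_e^1+\sum_{i\in I(w)}\F_p\,\xi_i$.
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:invariants} repeatedly, we can write
\[
h=h'+\sum_{i(p+1)>e}c_i\xi_i,
\]
where either $h'\in W_e$, or $h'$ and $Lh'$ have the same degree, greater than $e$. An index $i$ in the sum lies in $I(w)$ exactly when $D(i,\nu_p(i))\le e$, that is, when $L\xi_i\in W_e$.

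List the $\delta$'s together with the nonzero terms $c_iL\xi_i$ for $i\notin I(w)$. These are essential, and by Lemma~\ref{lem:distinct} their degrees are distinct and greater than $e$. Their sum is congruent to $-Lh'$ modulo $W_e$. Suppose that the list is not empty, and let $\delta$ be its member of largest degree $d$. Then $\delta+Lh'\in W_{d-1}$. So $Lh'$ has degree $d>e$, and hence $h'$ has degree $d$. This is impossible, as $\delta$ is essential. Thus the list is empty. It follows that $Lh'\in W_e$, and so $h'\in W_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:class}}]
(i) Theorem~\ref{thm:main}(i) shows that (c) implies (b), and clearly (b) implies (a). Given $g$ and $c_i$ as in (c), each $c_i$ is killed by $p^{\min(k,k_i)}$, and $E^{j-j_i}(q)\equiv1$ modulo this power of $p$. So the series in (c) is the expansion of $E^jg+\sum c_iE^{j-j_i}f_{i/j_i,k_i}$ modulo $p^k$, and every choice occurs. It remains to prove that (a) implies (c), with unique coefficients.

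Choose a multiple $J$ of $p^{k-1}$ which is larger than $j$ and than all $j_i$ with $i\in I(w)$. We work in weight $w+J(p-1)$, with the forms
\[
H_i:=E^{J-j_i}F_{i,k_i},\qquad H_{i,s}:=p^{\max(s-k_i,0)}H_i\qquad(i\in I(w),\ 0\le s\le k).
\]
For $s\ge1$ and $\kappa=\min(s,k_i)$, we have $p^{\kappa-1}\mid J-j_i$. So Proposition~\ref{prop:modpk}(a) gives $LH_i\in(p^\kappa,E^J)$, and hence $LH_{i,s}\in(p^s,E^J)$.

\smallskip
\noindent
\emph{Step 1: the obstructions.} Suppose that $k_i<k$, so that $p^{k_i}$ divides both $e$ and $J$. Write $LH_i\equiv p^{k_i}\Omega_i\pmod{E^J}$ with $\Omega_i\in\mathcal R$, and let $\delta_i:=\overline\Omega_i$. Put $N=n-k_i+1$, where $i=rp^n$. There are two cases.

First suppose that $p^{k_i}\mid j_i$. Then $j_i>a_0$, so $N\ge1$. The maximality of $k_i$ gives $j_i>a:=a_{N-1}$. Since $VE^{J-j_i}\equiv E^{J-j_i}\pmod{p^{k_i+1}}$, Proposition~\ref{prop:modpk}(b) gives
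\[
LH_i\equiv rp^{k_i}E^{J-j_i+a}Z^i\Lambda_{N-1}\pmod{(p^{k_i+1},E^{J-j_i+a+1})}.
\]
This ideal contains $E^J$. By Lemma~\ref{lem:ideal}(a), $\delta_i$ agrees with $rz^i\lambda_{N-1}$ up to terms of lower degree. So $\delta_i$ is essential of degree $D(i,N-1)=e+j_i-a>e$, and here $N-1<\nu_p(i)$.

Now suppose that $p^{k_i}\nmid j_i$. Since $j_i=i(p+1)-e$, we get $p^{k_i}\nmid i$, and so $N=0$. This forces $j_i=1$ and $k_i=1$, and therefore $i\equiv1\pmod p$ and $H_i=E^{J-1}Z^i$. Since $p\mid J$, equation \eqref{eq:VE} gives $VE^{J-1}\equiv E^{J-1}+pE^{J-2}\wt T\pmod{p^2}$. Also $VZ\equiv Z\pmod{(p,E)}$. Hence
\[
LH_i\equiv pE^{J-2}Z^i\wt T\pmod{(p^2,E^{J-1})}.
\]
So $\delta_i$ agrees with $z^iT$ up to terms of lower degree, and it is essential of degree $i(p+1)+1>e$.

By Lemma~\ref{lem:distinct}, the degrees of the $\delta_i$ satisfy the hypotheses of Proposition~\ref{prop:eliminate}.

\smallskip
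\noindent
\emph{Step 2: generation.} We claim that the following holds for $0\le s\le k$: if $\Phi\in\mathcal R^1$ has weight $w+J(p-1)$ and $L\Phi\in(p^s,E^J)$, then $\Phi$ is an integral combination of the $H_{i,s}$ modulo $(p^s,E^J)$.

This is trivial for $s=0$. Assume it for some $s<k$, and let $L\Phi\in(p^{s+1},E^J)$. Then $\Phi\equiv\sum\gamma_iH_{i,s}+p^sH\pmod{E^J}$, with $\gamma_i\in\Z$ and $H\in\mathcal R^1$. A term with $k_i>s$ or with $p\mid\gamma_i$ is a multiple of $H_{i,s+1}$, and we may subtract it from $\Phi$. So we may assume that
\[
\Phi\equiv\sum_{i\in I'}\gamma_i\,p^{s-k_i}H_i+p^sH\pmod{E^J},
\]
where $k_i\le s$ and $p\nmid\gamma_i$ for all $i\in I'$. Since $p^s\mid J$, we may apply $L$ to obtain
\[
p^s\Bigl(\sum_{i\in I'}\gamma_i\Omega_i+LH\Bigr)\in(p^{s+1},E^J).
\]
By Lemma~\ref{lem:ideal}(a), this says that $\sum_{i\in I'}\gamma_i\delta_i+L\overline H\in W_e$. By Step 1 and Proposition~\ref{prop:eliminate}, the set $I'$ is empty, and $\overline H$ is a combination of the $\xi_i$ with $i\in I(w)$, modulo $W_e$. Proposition~\ref{prop:modpk}(d) gives $\xi_i\equiv\overline H_i\pmod{W_e}$. So $\Phi$ is a combination of the $p^sH_i$ modulo $(p^{s+1},E^J)$. Each $p^sH_i$ is a multiple of $H_{i,s+1}$, and the claim follows.

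\smallskip
\noindent
\emph{Step 3: conclusion.} Let $f$ satisfy (a). Step 2, applied to $\Phi=E^{J-j}f$ with $s=k$, gives
\begin{equation}\label{eq:expand}
E^{J-j}f\equiv\sum_{i\in I(w)}c_iH_i\pmod{(p^k,E^J)},\qquad c_i\in\Z/p^k,\quad p^{k_i}c_i=0 .
\end{equation}
The series $\overline H_i$ have the distinct degrees $e+j_i$. So for $0\le j'\le J$, the $H_i$ with $j_i>j'$ are linearly independent modulo $(p,E^{J-j'})$. By Lemma~\ref{lem:ideal}(a), they are then independent over $\Z/p^k$ modulo $(p^k,E^{J-j'})$. Taking $j'=0$ shows that the $c_i$ are unique. Taking $j'=j$ shows that $c_i=0$ whenever $j_i>j$. By \eqref{eq:fF}, we may replace $F_{i,k_i}$ by $\pm f_{i/j_i,k_i}$ in \eqref{eq:expand}. Lemma~\ref{lem:ideal}(b) now shows that \eqref{eq:expand} is equivalent to the congruence of $q$-series in (c), up to the signs of the $c_i$.

\smallskip
(ii) Take $f=E_{p+1}^{(p-1)/2}$, which has weight $e(p-1)+(p-1)$ with $e=(p-1)/2$. At any prime level $\ell\ne p$ we have $\ell\,VB-B=AG$, with $G$ as in the proof of Proposition~\ref{prop:key}. Therefore
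\[
Lf\equiv\Bigl(\Bigl(\frac\ell p\Bigr)-1\Bigr)f\pmod{(p,E)}.
\]
By \eqref{eq:baker}, $f$ is a unit modulo $(p,E)$. So (a) holds at every quadratic residue $\ell$ and fails at every nonresidue.
\end{proof}

\subsection{Matching the beta elements}
We recall what is needed from topology. In \cite[\S\S2, 5]{MRW} there are elements $x_N\in v_2^{-1}BP_*$ such that
\begin{equation}\label{eq:MRW}
x_0=v_2,\qquad x_N\equiv x_{N-1}^p\pmod{v_1^{a_{N-1}}},\qquad x_N\text{ is invariant modulo }(p,v_1^{a_N}).
\end{equation}
The class $\beta_{i/j,k}$ is defined as the image of $x_n^r/(p^kv_1^j)$ under the two chromatic connecting homomorphisms.

Let $\rho\colon BP_*\to\mathcal R^1$ classify the $p$-typified formal group law of the universal Weierstrass curve. The Hasse invariant is the image of $v_1$, and the image of $v_2$ is given by a congruence of Gross and Landweber \cite{Landweber} (see also \cite[(0.1)]{Baker}):
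\begin{equation}\label{eq:GL}
\rho(v_1)\equiv E\pmod p,\qquad\rho(v_2)\equiv Z\pmod{(p,E)}.
\end{equation}
In particular, $\rho(v_2)$ is a unit modulo every ideal $(p^k,E^j)$, so $\rho(x_N)$ makes sense there. Behrens' correspondence, as described in \cite[\S3]{BL}, sends $\beta_{i/j,k}$ to the representative of $\rho(x_n^r)$ modulo $(p^k,E^j)$ which satisfies (C2). By Lemma~\ref{lem:ideal}(b), this representative is unique modulo $p^k$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(iii)}]
We first show that
\begin{equation}\label{eq:xX}
\rho(x_N)\equiv X_N\pmod{(p,E^{a_N})}.
\end{equation}
For $N=0$ this is \eqref{eq:GL}. Let $N\ge1$, let $\ell$ be a quadratic nonresidue modulo $p$, and put
\[
e:=(p+1)p^N-a_N=(p+1)(p^N-p^{N-1})+1,\qquad w:=e(p-1).
\]
An $\ell$-isogeny, with compatible differentials, induces a strict isomorphism of formal group laws. The weight of $\rho(x_N)$ is divisible by $p-1$, so the invariance in \eqref{eq:MRW} gives $L\rho(x_N)\equiv0\pmod{(p,E^{a_N})}$. The same holds for $X_N$ by Proposition~\ref{prop:modp}.

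Let $h\in W^1$ be the reduced expansion of a representative of $\rho(x_N)-X_N$. Then $Lh\in W_e$. Both forms are congruent to $Z^{p^N}$ modulo $(p,E)$, so $h\in W_{(p+1)p^N-1}$. By Proposition~\ref{prop:eliminate}, $h$ is congruent modulo $W_e$ to a combination of the $\xi_{i'}$ with $i'\in I(w)$ and $i'<p^N$.

There is no such $i'$. Indeed, $j_{i'}\ge1$ would force $i'=p^N-p^{N-1}+s$ with $0<s<p^{N-1}$. With $\nu:=\nu_p(s)=\nu_p(i')$, we would have
\[
j_{i'}=(p+1)s-1\ge p^{\nu+1}+p^\nu-1>a_\nu,
\]
contrary to $i'\in I(w)$. So $h\in W_e$, which is \eqref{eq:xX}.

Now let $N=n-k+1$. Since $p^{k-1}\mid j$, we have $\rho(v_1)^j\equiv E^j\pmod{p^k}$. Since $j\le a_N$, equations \eqref{eq:MRW}, \eqref{eq:xX} and \eqref{eq:fF} give in turn
\[
\rho(x_n^r)\equiv\rho(x_N)^{rp^{k-1}}\equiv X_N^{\,rp^{k-1}}\equiv\chi^rf_{i/j,k}\pmod{(p^k,E^j)}.
\]
The last form satisfies (C2), and the proof is complete.
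\end{proof}

\section{Examples}\label{sec:examples}

Since $\psi$ has weight $12m$, it is determined by its coefficients through $q^m$. This one finite computation gives all the forms at a given prime as polynomials in $\Delta$, $E_4$ and $E_6$.

\subsection{The case of $p=5$}
Here $m=2$, $\chi=1$, and $\psi=q+4q^2+\cdots=\Delta+3\Delta^2$ in $\F_5[[q]]$. On a polynomial in $\Delta$, the operation $[\,\cdot\,]_{4h}$ deletes the powers $\Delta^a$ with $3a\le h$. For $(i,j,k)=(25,29,1)$, formula \eqref{eq:main} gives
\[
f_{25/29,1}\equiv\Delta^{50}+4\Delta^{42}E_4^{24}+3\Delta^{41}E_4^{27}\pmod5,
\]
which is the form found by computer in \cite{BL}.

The generator $\beta_{625/145,2}$ has order $25$. For it $N=3$ and $j>5^3$, so no power of $\Delta$ represents it. We have $\overline S_3=\psi^5+2\psi=3\Delta^{10}+\Delta^5+\Delta^2+2\Delta$, and $[\,\cdot\,]_{20}$ deletes the last term. Thus
\[
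f_{625/145,2}\equiv\Delta^{1250}+20\Delta^{1210}E_4^{120}+15\Delta^{1205}E_4^{135}+15\Delta^{1202}E_4^{144}\pmod{25}.
\]

Finally, take $(i,j,k)=(25,25,1)$, so that $w=500$ and $I(w)=\{21,25\}$. By Theorem~\ref{thm:class}, the solutions of (C1)--(C4) modulo $5$ are
\[
c\,\Delta^{50}+c'\Delta^{42}E_4^{24},\qquad c\in\F_5^\times,\quad c'\in\F_5 .
\]
So the four conditions do not always determine a form up to a unit, contrary to a remark in \cite[\S2.1]{Ono} on which the divisibility results there do not depend. This is why Theorem~\ref{thm:main}(iii) needs its own proof. It selects $(c,c')=(1,4)$ for the generator defined by $x_2/(5v_1^{25})$.

\subsection{The case of $p=7$}
Here $m=4$, $\chi=-1$, and
\[
\psi=q+5q^2+6q^3+4q^5+\cdots=\Delta+\Delta^2+5\Delta^3+3\Delta^4
\]
in $\F_7[[q]]$. The top term of $2\psi$ is $-\Delta^4$, in agreement with Proposition~\ref{prop:key}(a). The first generators of order $7$ which are not represented by a power of $\Delta$ are $\beta_{98/j,1}$ for $50\le j\le55$. Formula \eqref{eq:main} gives
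\[
f_{98/55,1}\equiv\Delta^{392}+5\Delta^{368}E_6^{48}+6\Delta^{367}E_6^{50}+4\Delta^{366}E_6^{52}+4\Delta^{365}E_6^{54}\pmod7 .
\]
For smaller $j$, one obtains $f_{98/j,1}$ by deleting the terms divisible by $E_6^j$.

\end{document}
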